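\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sfour}{\mathsf{S4}}
\newcommand{\iqc}{\mathsf{IQC}}
\newcommand{\qsfour}{\mathsf{QS4}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\mpipc}{\mathsf{M^+IPC}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\mgrz}{\mathsf{MGrz}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\LC}{\mathsf{L}_{\mathcal C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lae}{\mathcal{L}_{\forall\exists}}
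\newcommand{\Lba}{\mathcal{L}_{\Box\forall}}
\newcommand{\bbox}{\blacksquare}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\cas}{\mathsf{cas}}
\newcommand{\ba}{\mathsf{bar}}
\newcommand{\bb}{\mathsf{bb}_3}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Failure of the Dummett--Lemmon conjecture]{Failure of the Dummett--Lemmon conjecture in the predicate and monadic settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dummett--Lemmon conjecture, proved by Zakharyaschev, says that the least modal companion of a Kripke complete superintuitionistic propositional logic is Kripke complete. We show that this is false for predicate logics, the logic of constant domains being a counterexample. It is false even with one variable: we construct a decidable monadic logic with the finite model property whose least modal companion is Kripke incomplete and all of whose modal companions are undecidable.
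\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DL59} Dummett and Lemmon used the G\"odel translation to embed each superintuitionistic propositional logic $\L$ into an extension $\tau\L$ of $\sfour$, now called the least modal companion of $\L$. The conjecture that bears their name is that $\tau\L$ is Kripke complete whenever $\L$ is. It was confirmed thirty years later by Zakharyaschev \cite{Zak89}. It is now part of the preservation theorem, by which $\tau$ preserves Kripke completeness, the finite model property (fmp), and decidability (see \cite[Sec.~9.6]{CZ97}). The conjecture has since been proved for superintuitionistic rule systems by N.~Bezhanishvili and Cleani \cite{BCl22}, and for intuitionistic rule systems with a necessity operator by Liao \cite{Lia23}.

Much less is known once quantifiers are present. If an extension $\L$ of the intuitionistic predicate calculus $\iqc$ is Kripke complete, then it still has a least modal companion $\tau\L$ (see \cite[Sec.~2.11]{GSS09}), so the conjecture makes sense as it stands. Many modal predicate logics are Kripke incomplete \cite{Ghi91,Cre95}, but a counterexample has to be the least companion of a complete logic, and we know of none in the literature. We show in Theorem~\ref{thm:predicate} that the logic of constant domains is one. Incompleteness in predicate logic can often be repaired by passing to Kripke sheaves, Kripke bundles, functor frames, or metaframes. In Theorem~\ref{thm:general} we give a Kripke complete logic whose least companion is incomplete for all of these semantics.

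The one-variable, or monadic, fragments of $\iqc$ and of predicate $\sfour$ are the propositional bimodal systems $\mipc$ and $\ms$. G.~Bezhanishvili and Carai proved that the Blok--Esakia theorem \cite{BC25a} and Esakia's theorem \cite{BC24} fail for them, and that Esakia's theorem is recovered for the extension $\mpipc$ of $\mipc$ by Casari's formula \cite{BC25b}. These results concern the position of companions in the lattice of logics. We ask instead which properties the companions inherit, and show that all three parts of the preservation theorem fail, even above $\mpipc$. By Theorem~\ref{thm:monadic}, there is a decidable extension of $\mpipc$ with the fmp whose least companion is Kripke incomplete and which has no decidable companion at all.

Our starting point is the key construction of \cite[Lem.~5.1]{BC24}. There a finite frame is enlarged by a copy of its maximal layer, on which the quantifiers act separately. Translated formulas cannot detect the copy, while other modal formulas can. In \cite{BC24} this serves to validate the local Kuroda axiom. We carry out the construction on infinite frames, which may have no maximal points, and use it to refute the Barcan formula. This gives both predicate results. For the monadic result we use a limiting version of the same idea. The extra equivalence class is now placed strictly below the point that it copies. A given intuitionistic formula overlooks it at some place in each long enough chain, whereas one modal formula detects it at every place. This also draws on the observation of \cite[Ex.~5.16]{BC25a} that morphisms of $\mipc$-frames need not map equivalence classes onto equivalence classes.

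\section{Preliminaries}

In this section we fix notation and collect the facts on monadic and predicate logics that we need. For details see \cite{BC24} and \cite{GSS09}.

Let $\Lae$ be the intuitionistic propositional language with modalities $\forall,\exists$, and $\Lba$ the classical propositional language with modalities $\Box,\forall$. In $\Lba$ we put $\exists=\neg\forall\neg$ and $\bbox=\Box\forall$. Formulas of both languages are also regarded as predicate formulas, by reading a letter $p$ as $p(x)$ and $\forall,\exists$ as $\forall x,\exists x$. The logic $\mipc$ consists of the formulas of $\Lae$ provable in $\iqc$. The logic $\ms$ is given by $\sfour$ for $\Box$, $\mathsf{S5}$ for $\forall$, and $\Box\forall p\to\forall\Box p$. Adding $\Box(\Box(p\to\Box p)\to p)\to p$ yields $\mgrz$. Extensions of these logics are assumed closed under modus ponens, substitution, and necessitation.

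The \emph{G\"odel translation} commutes with $\bot,\wedge,\vee,\exists$, and
\[
p^t=\Box p,\qquad (\varphi\to\psi)^t=\Box(\varphi^t\to\psi^t),\qquad (\forall\varphi)^t=\bbox\varphi^t.
\]

\begin{definition}
Let $\L$ be an extension of $\mipc$. An extension $\M$ of $\ms$ is a \emph{modal companion} of $\L$ if $\L=\{\varphi:\varphi^t\in\M\}$. We put
\[
\tau\L=\ms+\{\varphi^t:\varphi\in\L\},\qquad \sigma\L=\mgrz+\{\varphi^t:\varphi\in\L\}.
\]
\end{definition}

\begin{definition}
The \emph{constant domain}, \emph{Casari}, and \emph{Barcan} formulas are
\begin{align*}
\cd&=\forall(s\vee\forall r)\to\forall s\vee\forall r,\\
\cas&=\forall((s\to\forall s)\to\forall s)\to\forall s,\\
\ba&=\forall\Box s\to\bbox s.
\end{align*}
As in \cite{BBI23}, we let $\mpipc=\mipc+\cas$.
\end{definition}

\begin{definition}
Let $R$ be a quasi-order and $E$ an equivalence relation on a set $Y$, and write $xQy$ if $xRzEy$ for some $z$. We call $(Y,R,E)$ an \emph{$\ms$-frame} if $xEyRz$ implies $xQz$. It is an \emph{$\mipc$-frame} if moreover $R$ is a partial order and $E=Q\cap Q^{-1}$.
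\end{definition}

These are the usual Kripke frames for the two logics (see \cite[Rem.~2.23]{BC24}). The relation $Q$ is a quasi-order containing $R$ and $E$, and $\Box,\forall,\bbox$ are interpreted by $R,E,Q$. A finite $\ms$-frame in which $R$ is a partial order validates $\mgrz$.

\begin{convention}
We also evaluate formulas $\varphi$ of $\Lae$ in arbitrary $\ms$-frames. Letters are then interpreted by $R$-upsets, and $\varphi$ is true where $\varphi^t$ is. Thus, $\to,\forall,\exists$ are interpreted by $R,Q,E$, and a frame validates $\varphi$ iff it validates $\varphi^t$.
\end{convention}

For an extension $\M$ of $\ms$, an \emph{$\M$-model} is a model on an $\ms$-frame in which all members of $\M$ are true everywhere. Each formula outside $\M$ is refuted in an $\M$-model \cite[Thm.~2.24]{BC24}.

For an intuitionistic formula $\psi$ without modalities, let $\psi^\forall$ be the result of replacing each letter $p$ by $\forall p$.

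\begin{lemma}\label{lem:base}
In a model on an $\ms$-frame $(Y,R,E)$, the truth set of $(\psi^\forall)^t$ is that of $\psi$ in the intuitionistic model on $(Y,Q)$ which assigns to $p$ the truth set of $\bbox p$. In particular, it is a union of $E$-classes, and $(Y,R,E)\vDash\psi^\forall$ iff $(Y,Q)\vDash\psi$.
\end{lemma}

\begin{proof}
Use induction on $\psi$. For implication, note that $Q$-upsets $U,V$ are unions of $E$-classes, so $R[x]\cap U\subseteq V$ iff $Q[x]\cap U\subseteq V$. The last statement holds because every $Q$-upset is the truth set of $\bbox p$ under some valuation.
\end{proof}

We now turn to predicate logics. Our language has no equality, constants, or function symbols. A \emph{superintuitionistic} (respectively, \emph{modal}) \emph{predicate logic} is an extension of $\iqc$ (respectively, $\qsfour$) closed under its rules and substitution. Modal companions and $\tau$ are defined as above, with $\qsfour$ in place of $\ms$. A \emph{predicate Kripke frame} is a quasi-ordered set $W$ with nonempty domains $D_w$ such that $w\le v$ implies $D_w\subseteq D_v$. For intuitionistic formulas it suffices to consider posets. If all domains equal $D$, we denote the frame by $(W,D)$. In both the monadic and predicate settings, if $\L$ is Kripke complete, then $\tau\L$ is its least modal companion, because a frame validates $\varphi$ iff it validates $\varphi^t$. The next lemma is well known.

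\begin{lemma}\label{lem:cd}
If a predicate Kripke frame validates $\cd^t$, then $w\le v$ implies $D_w=D_v$, and hence the frame validates $\ba$.
\end{lemma}

\begin{proof}
Let $w\le v$ and $D_w\ne D_v$. Make $s(d)$ true at a world $u$ iff $d\in D_w$, and $r(d)$ true at $u$ iff $D_u\nsubseteq D_w$. Then $\cd^t$ fails at $w$.
\end{proof}

By a \emph{Kripke-type structure} we mean a predicate Kripke frame, Kripke sheaf, Kripke bundle, functor frame, or sound metaframe for $\qsfour$ (see \cite[Chs.~3 and 5]{GSS09}). We only use the following features, which they have in common. For each $n$, the set $Y_n$ of pairs consisting of a world and an $n$-tuple of its individuals carries a quasi-order $R_n$, and the projection $Y_{n+1}\to Y_n$ is a p-morphism. An $n$-ary letter is interpreted by an arbitrary subset of $Y_n$. Quantifiers range over the domain of the current world, and on formulas whose free variables are among $n$ given ones, $\Box$ is interpreted by $R_n$. The \emph{logic} of the structure consists of the formulas all of whose substitution instances are valid.

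\begin{lemma}\label{lem:shift}
Given a Kripke-type structure, let $E_n$ be the kernel of $Y_{n+1}\to Y_n$. Then $\G_n=(Y_{n+1},R_{n+1},E_n)$ is an $\ms$-frame, and a formula $\varphi$ of $\Lba$ is in the logic of the structure iff $\G_n\vDash\varphi$ for all $n$.
\end{lemma}

\begin{proof}
The first statement holds because the projection is a p-morphism. A substitution instance of $\varphi$ replaces each $p(x)$ by a formula whose free variables are among $y_1,\dots,y_n,x$ for some $n$. The truth sets of these formulas form a valuation on $\G_n$, under which $\varphi$ has the same truth set as its instance. Every valuation on $\G_n$ arises in this way, by substituting $(n+1)$-ary letters.
\end{proof}

Finally, let $\B$ be a complete $\sfour$-algebra and $D$ a nonempty set. Interpret $n$-ary letters by maps $D^n\to\B$ and quantifiers by meets and joins. The formulas that always take the value $1$ form a modal predicate logic, the \emph{logic of $(\B,D)$} (see \cite[Ch.~XI]{RS63}).

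\section{Doubling the maximal layer}

In this section we extend the construction of \cite[Lem.~5.1]{BC24} to infinite frames and obtain our first counterexamples.

For a poset $Z$, let $\Up(Z)$ be the complete Heyting algebra of its upsets. Double negation in $\Up(Z)$ is given by
\[
\reg V=\{z\in Z:\text{every } z'\ge z\text{ in } Z\text{ lies below a point of }V\}.
\]
Its fixpoints form a complete boolean algebra $\Reg(Z)$, and $\reg\colon\Up(Z)\to\Reg(Z)$ preserves finite meets and arbitrary joins. If $Z$ is finite, then $\Reg(Z)$ is isomorphic to the powerset of $\max Z$. So $\Reg(Z)$ can stand in for the maximal layer in general.

\begin{definition}
Let $Z$ be a downset of a poset $W$. Put $\B(W,Z)=\wp(W)\times\Reg(Z)$, and define $j\colon\Up(W)\to\B(W,Z)$ and $\Box\colon\B(W,Z)\to\B(W,Z)$ by
\[
j(U)=(U,\reg(U\cap Z)),\qquad \Box b=\bigvee\{j(U):j(U)\le b\}.
\]
\end{definition}

\begin{remark}
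If $W=Z$ is finite, then $\B(W,Z)$ is the algebra of the quasi-order in which each maximal point of $W$ has received a twin, as in \cite{BC24}. Interpreting classical formulas by regular elements is an old device; it also underlies the translation of Flagg and Friedman \cite{FF86}.
\end{remark}

\begin{lemma}\label{lem:double}
Let $Z$ be a downset of $W$ and $D$ a nonempty set.
\begin{enumerate}
\item $\B(W,Z)$ is a complete $\sfour$-algebra whose open elements are the $j(U)$.
\item Suppose that valuations on $(W,D)$ and $(\B(W,Z),D)$ are such that, for each atomic $\varphi$, the value of $\varphi^t$ is the $j$-image of the truth set of $\varphi$. Then the same holds for each intuitionistic $\varphi$.
\item If $(W,D)\vDash\L$, then the logic of $(\B(W,Z),D)$ contains $\tau\L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The map $j$ preserves finite meets and arbitrary joins. So its image is closed under these operations, and $\Box$ is the corresponding interior operator.

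(2). The map $j$ is an order-isomorphism from $\Up(W)$ onto the open elements, hence an isomorphism of complete Heyting algebras. Among open elements, implication is $\Box(\neg a\vee b)$, meets are given by $\Box\bigwedge$, and joins by $\bigvee$. These are the clauses of the translation, so the statement follows by induction.

(3). By (1), each valuation on $(\B(W,Z),D)$ determines a valuation on $(W,D)$ as in (2). So $\varphi^t$ has the value $j(W)=1$ for each $\varphi\in\L$.
\end{proof}

\begin{theorem}\label{thm:barcan}
Let $\L$ be a Kripke complete superintuitionistic predicate logic containing $\cd$. Then $\ba\in\tau\L$ iff $\cas\in\L$.
\end{theorem}

\begin{proof}
Suppose that $\cas\notin\L$. Then some world of a model on a Kripke frame for $\L$ satisfies $\forall((s\to\forall s)\to\forall s)$ but not $\forall s$. The subframe generated by this world validates $\L$, and is of the form $(W,D)$ by Lemma~\ref{lem:cd}. Let $U_d$ be the truth set of $s(d)$, let $U=\bigcap_{d\in D}U_d$, and let $Z=W\setminus U$. Then $Z$ is a nonempty downset. Each $z\in Z$ refutes $\forall s$, hence also $s(d)\to\forall s$, and so lies below a point of $U_d\cap Z$. Therefore, $j(U_d)=(U_d,Z)$. Interpret $s(d)$ by this element of $\B(W,Z)$. Then $\forall\Box s$ has the value $(U,Z)$, while $\bbox s$ has the value $j(U)=(U,\varnothing)$ by Lemma~\ref{lem:double}(2). Thus, $\ba\notin\tau\L$ by Lemma~\ref{lem:double}(3).

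For the converse, since derivations over $\ms$ can be carried out over $\qsfour$, it is enough to show that $\ba$ is true in each $(\ms+\cd^t+\cas^t)$-model. Put
\[
\beta=\forall\Box s\wedge\neg\bbox s,\qquad \gamma=\bbox\neg\beta,\qquad \delta=\Box s\vee\gamma.
\]
The formulas $\bbox s\to\gamma$, $\gamma\to\bbox\delta$, and $\delta\leftrightarrow\Box\delta$ are true everywhere. An instance of $\cd^t$ gives $\bbox\delta\to\bbox s\vee\gamma$. So $\bbox\delta$ and $\gamma$ have the same truth set. Let $y\nvDash\gamma$. Since the truth set of $\beta$ is a union of $E$-classes, some $z\in R[y]$ satisfies $\beta$. Then $z\vDash\delta\wedge\neg\gamma$, so $y\nvDash\Box(\delta\to\gamma)$. Hence, $\Box(\delta\to\bbox\delta)\to\bbox\delta$ is true everywhere. By the instance of $\cas^t$ with $\delta$ in place of $s$, so is $\bbox\delta$. Thus, $\gamma$ is true everywhere, and so is $\neg\beta$, which is equivalent to $\ba$.
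\end{proof}

\begin{theorem}[Failure of the Dummett--Lemmon conjecture for predicate logics]\label{thm:predicate}
Let $\L$ be a Kripke complete superintuitionistic predicate logic with $\cd\in\L$ and $\cas\notin\L$. Then $\tau\L$ is Kripke incomplete. This applies to the logic of constant domains $\iqc+\cd$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cd} and Theorem~\ref{thm:barcan}, $\ba$ is valid in all Kripke frames for $\tau\L$ but is not in $\tau\L$. The logic $\iqc+\cd$ is Kripke complete by \cite{Gor71}. It does not contain $\cas$, which fails in the chain $\omega$ with constant domain $\omega$ if $s(d)$ is true exactly at the worlds $n>d$.
\end{proof}

\begin{remark}
Shimura \cite{Shi93} proved that $\iqc+\cd+\mathsf J$ is Kripke complete for every superintuitionistic subframe logic $\mathsf J$. If $\mathsf J$ is valid in all chains, then the same frame refutes $\cas$, and we get another counterexample. One instance is first-order G\"odel logic $\iqc+\cd+(p\to q)\vee(q\to p)$.
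\end{remark}

\section{Ladder frames}\label{sec:ladder}

Lemma~\ref{lem:cd} has no analogue for $\ms$-frames: the three-point frame $\mathfrak H$ of \cite[Sec.~4]{BC24} validates $\cd^t$ and refutes $\ba$. For the remaining results we therefore need another source of incompleteness. We use finite truncations of a variant of Fine's frame \cite{Fin74}. The proof of Lemma~\ref{lem:colour} adapts Shehtman's argument \cite{She77}, in the form given by Litak \cite{Lit02} with a correction due to Massas.

\begin{definition}
For $n\ge1$, let $K_n$ be the poset with points $b_{i,k}$ ($i\le n$, $k<3$), $a_i$ ($i\le n$), and $d_i$ ($i<n$), whose strict order consists of the following pairs (see Figure~\ref{fig:K}):
\begin{enumerate}
\item $b_{i,k}<b_{j,l}$ if $i\ge j+2$, or if $i=j+1$ and $k\ne l$;
\item $a_i<b_{j,l}$ if $j\le i$;
\item $d_i<d_j$ if $i<j$, \ $d_i<a_j$ if $i\le j$, \ and $d_i<b_{j,l}$ for all $j,l$.
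\end{enumerate}
We call $\{b_{i,0},b_{i,1},b_{i,2}\}$ \emph{level $i$}, and say that $w$ \emph{sees} $v$ if $w\le v$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \i in {0,1,2}{
 \coordinate (a\i) at (4,-1.2*\i-1);
 \fill (a\i) circle(2pt) node[right] {$a_{\i}$};
 \foreach \k in {0,1,2}{
  \coordinate (b\i\k) at (\k,-1.2*\i);
  \fill (b\i\k) circle(2pt);
  \draw (a\i)--(b\i\k);}
 \node[left] at (b\i0) {$b_{\i,0}$};}
\foreach \k/\l in {0/1,0/2,1/0,1/2,2/0,2/1}{
 \draw (b1\k)--(b0\l); \draw (b2\k)--(b1\l);}
\coordinate (d1) at (5.5,-4.2); \coordinate (d0) at (7,-5);
\fill (d1) circle(2pt) node[below] {$d_1$};
\fill (d0) circle(2pt) node[right] {$d_0$};
\draw (a0)--(d0)--(d1)--(a2); \draw (d1)--(a1);
\end{tikzpicture}
\caption{The poset $K_2$}\label{fig:K}
\end{figure}

The root of $K_n$ is $d_0$, its maximal points form level $0$, and each point has at most three immediate successors. By \cite{GJ74}, every finite poset with the last property validates
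\[
\bb=\bigwedge_{k<4}\Big(\big(p_k\to\bigvee_{l\ne k}p_l\big)\to\bigvee_{l\ne k}p_l\Big)\to\bigvee_{k<4}p_k.
\]

\begin{definition}
Let $\gamma_0=p$, $\gamma_1=\neg p\wedge q$, and $\gamma_2=\neg p\wedge\neg q$. With $k,l$ ranging over $\{0,1,2\}$, put
\begin{gather*}
\nu_{0,k}=\neg\gamma_k,\qquad \nu_{i+1,k}=\nu_{i,k}\to\bigvee_{l\ne k}\nu_{i,l},\\
\alpha_i=\bigwedge_k\nu_{i+1,k}\to\bigvee_k\nu_{i,k},\qquad \pi=\alpha_0\vee\alpha_1.
\end{gather*}
A valuation on $K_n$ is \emph{standard} if there is a permutation $\kappa$ of $\{0,1,2\}$ such that $b_{0,\kappa(k)}\vDash\gamma_k$ for each $k$.
\end{definition}

For example, the valuation $p\mapsto\{b_{0,0}\}$, $q\mapsto\{b_{0,1}\}$ is standard.

\begin{lemma}\label{lem:standard}
A valuation on $K_n$ refutes $\pi$ iff it is standard. In this case:
\begin{enumerate}
\item $w\nvDash\nu_{i,k}$ iff $i\le n$ and $w\le b_{i,\kappa(k)}$.
\item For $1\le i\le n$, the only point that satisfies $\nu_{i-1,k}$ and refutes $\bigvee_{l\ne k}\nu_{i-1,l}$ is $b_{i,\kappa(k)}$.
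\item $w\nvDash\alpha_i$ iff $i\le n$ and $w\le a_i$. In particular, $w\nvDash\pi$ iff $w=d_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha_0$ is refuted, then each $\gamma_k$ is true somewhere, and hence at a maximal point. Since the $\gamma_k$ are pairwise inconsistent, the valuation is standard.

Now let the valuation be standard. Then (1) is clear for $i=0$. For $1\le i\le n$, the only point that sees all of level $i-1$ except for $b_{i-1,m}$ is $b_{i,m}$. No point sees exactly two points of level $n$. So (1) and (2) follow by induction on $i$.

By (1), for $i\le n$ the formula $\alpha_i$ fails at $w$ iff $w$ sees a point that sees all of level $i$ and nothing of level $i+1$. For $i<n$ the only such point is $a_i$. For $i=n$ they are $a_n$ and the $d_j$, all of which see $a_n$. For $i>n$ the consequent of $\alpha_i$ is true everywhere. This gives (3).
\end{proof}

\begin{definition}
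Let $\Sigma$ consist of the formulas
\[
\alpha_k\to\alpha_i\vee\alpha_j\quad(i<j,\ i\le k)\qquad\text{and}\qquad(\alpha_{i+1}\to\alpha_i)\to\alpha_i\quad(i\in\omega),
\]
and let $\Gamma=\{\bb\}\cup\{\pi\vee\psi:\psi\in\Sigma\}$.
\end{definition}

\begin{lemma}\label{lem:Sigma}
Let $\psi\in\Sigma$. For all sufficiently large $n$, the formula $\psi$ is true everywhere in $K_n$ under each standard valuation. Consequently, each member of $\Gamma$ is valid in all but finitely many $K_n$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:standard}. A point refuting $\alpha_i\vee\alpha_j$ with $i<j$ is some $d_m$ with $m\le i$, so it refutes $\alpha_k$ if $i\le k\le n$. A point refuting $\alpha_i$ sees $a_i$, where $\alpha_{i+1}$ is true and $\alpha_i$ is false. The last statement follows since $\pi$ is true under all nonstandard valuations.
\end{proof}

\begin{lemma}\label{lem:colour}
If a point $x$ of an intuitionistic model on a quasi-ordered set $X$ satisfies $\Sigma$ and refutes $\pi$, then $X\nvDash\bb$. Consequently, $X\vDash\Gamma$ implies $X\vDash\pi$.
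\end{lemma}

\begin{proof}
We may assume that $x$ is a root of $X$. Put $I(y)=\{i:y\nvDash\alpha_i\}$, so $y\le z$ implies $I(z)\subseteq I(y)$. By the first group of formulas in $\Sigma$, if $I(y)$ has at least two elements, then it contains every $k\ge\min I(y)$. By the second group, for each $i\in I(y)$ there is $z\ge y$ with $i\in I(z)$ and $i+1\notin I(z)$, and hence with $I(z)=\{i\}$.

For $k<4$, make $p_k$ true at $y$ iff all members of $I(y)$ are congruent to $k$ modulo~$4$. Suppose that $y\nvDash\bigvee_{l\ne k}p_l$. Then $I(y)$ is cofinite or is a singleton $\{i\}$ with $i\equiv k$. In both cases there is $z\ge y$ with $I(z)=\{i\}$ for some $i\equiv k$, and so $y\nvDash p_k\to\bigvee_{l\ne k}p_l$. Thus, the antecedent of $\bb$ is true at $x$. Its consequent is false at $x$ because $0,1\in I(x)$.
\end{proof}

\section{Generalized Kripke semantics}

In this section we combine doubling with the posets $K_n$ to obtain a counterexample that works for all Kripke-type structures at once.

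\begin{definition}
Let $W$ be the disjoint union of the $K_n$ ($n\ge1$) and a chain $Z=\{w_1<w_2<\cdots\}$, where in addition $w_m$ is below all points of $K_n$ for $n\ge m$. Let $\L_W$ be the superintuitionistic predicate logic of $(W,\omega)$. For $\psi\in\Gamma$, put
\[
\zeta_\psi=\big[\forall((s\to\forall s)\to\forall s)\wedge\big(\forall(\forall s\to\psi)\to\forall s\big)\big]\to\forall s,
\]
and let
\[
\eta=\forall\Box s\to\big(\forall s\vee\forall(\forall s\to\pi)\big)^t.
\]
\end{definition}

\begin{lemma}\label{lem:zeta}
$\L_W$ contains $\cd$ and each $\zeta_\psi$, but $\eta\notin\tau\L_W$.
\end{lemma}

\begin{proof}
The domain is constant, so $\cd\in\L_W$. Suppose that $w$ satisfies the antecedent of $\zeta_\psi$ and refutes $\forall s$. Let $N=\{v\ge w:v\nvDash\forall s\}$. If $v$ is maximal in $N$, then $v\nvDash s(d)$ for some $d$. So $v\vDash s(d)\to\forall s$, and the first conjunct gives $v\vDash\forall s$, a contradiction. Thus, $N$ has no maximal point. Since each $K_n$ is a finite upset, $N$ is an infinite subset of $Z$. By persistence, $\forall s$ fails on all of $Z$. Using Lemma~\ref{lem:Sigma}, pick $w_m\in N$ such that $K_n\vDash\psi$ for all $n\ge m$. Every point above $w_m$ that satisfies $\forall s$ is in such a $K_n$, so $w_m\vDash\forall(\forall s\to\psi)$. The second conjunct then gives $w_m\vDash\forall s$, again a contradiction. Hence, $\zeta_\psi\in\L_W$.

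Next, let $s(d)$ have the truth set $U_d=W\setminus\{w_m:m\le d\}$. Interpret $p(d)$ and $q(d)$, independently of $d$, by subsets of $W\setminus Z$ that give a standard valuation on each $K_n$. The truth set of $\forall s$ is $W\setminus Z$, and the root of $K_m$ refutes $\pi$. So $\forall s\vee\forall(\forall s\to\pi)$ fails at each $w_m$. Transfer this valuation to $\B(W,Z)$ by $j$. By Lemma~\ref{lem:double}(2), the value of the consequent of $\eta$ has second coordinate $\varnothing$. Since $j(U_d)=(U_d,Z)$, the value of $\forall\Box s$ has second coordinate $Z$. Thus, $\eta\notin\tau\L_W$ by Lemma~\ref{lem:double}(3).
\end{proof}

\begin{lemma}\label{lem:eta}
If an $\ms$-frame $(Y,R,E)$ validates $\cd$ and each $\zeta_\psi$, then it validates $\eta$.
\end{lemma}

\begin{proof}
Note that $(\forall s)^t$ is equivalent to $\bbox s$. Fix a valuation $v$ and a point $x$ such that $x\vDash_v\forall\Box s$ and $x\nvDash_v\bbox s$. We must show that $x\vDash_v(\forall(\forall s\to\pi))^t$. Let $C=\{y\in Q[x]:yQx\}$ and $T=Q[x]\setminus C$. Then $T$ is a $Q$-upset.

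\begin{claim}\label{claim:dirty}
There are $y,z\in C$ such that $yRz$ but not $zRy$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not, and let $y\in C$. There is $z$ with $yRzEx$. Then $z\in C$, so $zRy$. Since $z\vDash_v\Box s$, also $y\vDash_v\Box s$. Interpreting $r$ by $T$, we see that $x$ satisfies $\bbox(\Box s\vee\bbox r)$ but neither $\bbox s$ nor $\bbox r$. This contradicts the validity of $\cd^t$.
\end{proof}

\begin{claim}\label{claim:T}
$(T,R)\vDash\Gamma$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\psi\in\Gamma$ and interpret its letters by arbitrary $R$-upsets contained in $T$. Take $y,z$ as in Claim~\ref{claim:dirty}, and interpret $s$, which does not occur in $\psi$, by the $R$-upset $Y\setminus R^{-1}[y]$. This set contains $T$ and $z$ but not $y$. So the intuitionistic formula $\forall s$ is true on $T$ and false on $C$. Each $u\in C$ has an $R$-successor in $C$ that satisfies $s$, namely $z$ if $uRy$, and $u$ otherwise. Hence, $s\to\forall s$ is false on $C$, and $x$ satisfies the first conjunct of the antecedent of $\zeta_\psi$. Since $\zeta_\psi$ is valid, $x$ refutes the second conjunct. Thus, some $u\in C$ satisfies $\forall(\forall s\to\psi)$. As $T\subseteq Q[u]$, it follows that $\psi$ is true on $T$.
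\end{proof}

By Claim~\ref{claim:T} and Lemma~\ref{lem:colour}, $\pi^t$ is true on $T$ under $v$. No point of $C$ satisfies $\bbox s$ under $v$, because $x$ does not. Therefore, $x\vDash_v(\forall(\forall s\to\pi))^t$.
\end{proof}

\begin{theorem}\label{thm:general}
The logic $\L_W$ is determined by one countable Kripke frame with a countable constant domain, but $\tau\L_W$ is not the logic of any class of Kripke-type structures.
\end{theorem}

\begin{proof}
Suppose that the logic of a Kripke-type structure contains $\tau\L_W$. By Lemmas~\ref{lem:zeta} and~\ref{lem:shift}, each $\G_n$ validates $\cd^t$ and all $\zeta_\psi^t$. By Lemma~\ref{lem:eta}, each $\G_n$ validates $\eta$. So $\eta$ is in the logic of the structure by Lemma~\ref{lem:shift}. But $\eta\notin\tau\L_W$ by Lemma~\ref{lem:zeta}.
\end{proof}

\section{Failure of the preservation theorem for \texorpdfstring{$\mipc$}{MIPC}}

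In this section we construct one extension of $\mpipc$ for which all three parts of the preservation theorem fail. Its frames are obtained by placing a small $E$-class over each point of $K_n$.

\begin{definition}
For $f\colon K_n\to\{1,2,3\}$, let $\F(f)$ be the frame on $\{(w,m):w\in K_n,\ m<f(w)\}$ in which
\begin{align*}
(w,m)R(v,l)&\iff(w,m)=(v,l),\text{ or }w<v\text{ and }l=0,\\
(w,m)E(v,l)&\iff w=v.
\end{align*}
For $e<n$, let $\G_{e,n}=\F(f)$, where $f(a_e)=3$ and $f(w)=2$ for all other $w$. For $1\le i\le n$, let $\F_{e,n,i}$ be obtained from $\G_{e,n}$ by deleting $(b_{i,0},1)$, that is, by changing $f(b_{i,0})$ to $1$.
\end{definition}

In $\F(f)$ we have $(w,m)Q(v,l)$ iff $w\le v$, and it follows that $\F(f)$ is an $\mipc$-frame. By Lemma~\ref{lem:base}, a valuation on $\F(f)$ induces one on $K_n$ such that $(w,m)\vDash\psi^\forall$ iff $w\vDash\psi$.

\begin{lemma}\label{lem:casari}
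$\F(f)$ validates $\bb^\forall$ and $\cas$.
\end{lemma}

\begin{proof}
The first formula is valid because $K_n\vDash\bb$. Let $x\nvDash\forall s$, and choose $y=(w,m)\in Q[x]$ that refutes $s$, with $w$ maximal. All proper $R$-successors of $y$ satisfy $\forall s$. So $y$ satisfies $s\to\forall s$ but not $\forall s$, and $x$ refutes the antecedent of $\cas$.
\end{proof}

The next lemma is the limiting version of doubling described in the introduction. In its proof, the one-point class $\{(w,0)\}$ goes unnoticed because it is a copy of a point $(w',0)$ further up.

\begin{lemma}\label{lem:delete}
Let $\chi$ be a formula of $\Lae$ with $k$ subformulas and let $n\ge2\cdot4^k$. If $\G_{e,n}\nvDash\chi$, then $\F_{e,n,i}\nvDash\chi$ for some $i$.
\end{lemma}

\begin{proof}
Fix a valuation on $\G_{e,n}$ refuting $\chi$. The points $b_{i,0}$ with $i$ even form a chain with more than $4^k$ elements. So there are $w<w'$ in this chain such that, for $m=0,1$, the points $(w,m)$ and $(w',m)$ satisfy the same subformulas of $\chi$. We have $w=b_{i,0}$ with $i\ge1$. Restrict the valuation to $\F_{e,n,i}$. We show by induction that the truth of each subformula at the remaining points is unchanged.

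The cases of letters and propositional connectives are clear, since the remaining points form an $R$-upset. If $(w,1)\in Q[x]$ refutes $\xi$, then so does $(w',1)\in Q[x]$. This settles the case of $\forall\xi$. If $(w,1)$ satisfies $\xi$, then so does $(w',0)$ by persistence, and hence so does $(w,0)$. This settles the case of $\exists\xi$.

Finally, if $\chi$ fails at $(w,1)$, then it fails at $(w',1)$. So $\chi$ fails at one of the remaining points.
\end{proof}

Fix a standard enumeration of Turing machines. Let $A$ and $B$ be the sets of those $e$ for which machine $e$ halts on input $e$ with output $0$ and $1$, respectively. By Kleene's diagonal argument, no decidable set contains $A$ and is disjoint from $B$. Let $h(e)$ be $2e+1$ plus the number of steps of this computation, with $h(e)=\infty$ if it does not halt.

\begin{definition}
Let
\[
\mathcal C=\{\F_{e,n,i}:e<n\le h(e),\ 1\le i\le n<\omega\}\cup\{\G_{e,h(e)}:e\in B\},
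\]
and let $\LC$ be the set of formulas of $\Lae$ valid in all members of $\mathcal C$.
\end{definition}

\begin{proposition}\label{prop:decidable}
$\LC$ is a decidable extension of $\mpipc$ with the fmp.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:casari}, only decidability needs proof. Given $\chi$, consider the set of words
\[
S=\{0^e1^{n+1-e}:e<n\text{ and }\F_{e,n,i}\nvDash\chi\text{ for some }i\}.
\]
Number the positions of such a word by $0,\dots,n$, so that $e$ is the first position labeled $1$. A point $(w,m)$ of $\F_{e,n,i}$ is specified by a position $u$ and one of fifteen sorts, which records $m$ and whether $w$ is $b_{u,0}$, $b_{u,1}$, $b_{u,2}$, $a_u$, or $d_u$. For fixed sorts, membership in the frame and the relations $R,E,Q$ are first-order definable from the order of positions and the parameters $e,i$, uniformly in $n$. A set of points amounts to fifteen sets of positions. Writing out the truth conditions of $\chi$, we obtain a monadic second-order sentence that defines $S$. By B\"uchi's theorem \cite{Buc60}, we can compute from it a deterministic finite automaton that accepts $S$. Let $c$ be its number of states.

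Suppose that some $\F_{e,n,i}\in\mathcal C$ refutes $\chi$. Removing loops from the run on the block of $1$'s, we may assume that $n<e+c$, and we still have $n\le h(e)$. If $e\ge2c$, remove loops of length at most $c$ from the run on the block of $0$'s until $c\le e<2c$. This leaves $n-e$ unchanged, so the new values satisfy $n<e+c\le2e\le h(e)$. In either case, $\chi$ is refuted in a member of $\mathcal C$ with $n<3c$.

Let $\chi$ have $k$ subformulas. If $\G_{e,n}\in\mathcal C$ refutes $\chi$, then either $n<2\cdot4^k$, or the previous paragraph applies by Lemma~\ref{lem:delete}. Thus, $\chi\in\LC$ iff $\chi$ is valid in all members of $\mathcal C$ with $n<\max(3c,2\cdot4^k)$. There are finitely many of these, and they can be listed by running finitely many machines for a bounded number of steps.
\end{proof}

We now introduce the modal formulas that distinguish $\G_{e,n}$ from the $\F_{e,n,i}$.

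\begin{definition}
For $e\in\omega$, put
\begin{align*}
\mu_e&=\Big(\bigwedge_{m<3}\exists q_m\wedge\bigwedge_{m<l<3}\forall(q_m\wedge q_l\to\alpha_e^\forall)\Big)\to\alpha_e^\forall,\\
\theta_e&=\pi^\forall\vee\mu_e,\\
\varphi_e&=\bbox(\exists\Box s\wedge\exists\neg\Box s)\to\theta_e^t.
\end{align*}
The \emph{intended valuation} on $\G_{e,n}$ sends $p$ and $q$ to the $E$-classes over $b_{0,0}$ and $b_{0,1}$, each $q_m$ to $R[(a_e,m)]$, and $s$ to $\{(w,0):w\in K_n\}$.
\end{definition}

\begin{lemma}\label{lem:theta}
\hfill\begin{enumerate}
\item Under the intended valuation on $\G_{e,n}$, both $\theta_e$ and $\varphi_e$ fail at $(d_0,0)$.
\item If $\theta_e$ fails at a point $(w,m)$ of a model on $\G_{e',n}$ or $\F_{e',n,i}$, then the induced valuation on $K_n$ is standard, $w=d_0$, and $e'=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The induced valuation is standard, so $\pi^\forall$ fails at $(d_0,0)$. For $m\ne l$, the formula $q_m\wedge q_l$ is true only over points strictly above $a_e$, where $\alpha_e$ is true. So $\mu_e$ fails at $(a_e,0)$, and hence at $(d_0,0)$. Each $E$-class has a point in the $R$-upset assigned to $s$ and a point outside it, so the antecedent of $\varphi_e$ is true.

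(2). The first two statements follow from Lemma~\ref{lem:standard}. Since $\mu_e$ fails, there is an $E$-class on which its antecedent is true and $\alpha_e^\forall$ is false. The witnesses of the three formulas $\exists q_m$ in this class are distinct, so the class lies over $a_{e'}$. Then $a_{e'}\le a_e$ by Lemma~\ref{lem:standard}(3), and so $e'=e$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $e\notin B$. If $\varphi_e$ fails at a point $x$ of a $\tau\LC$-model, then $h(e)=\infty$ and $x\vDash(\psi^\forall)^t$ for each $\psi\in\Sigma$.
\end{lemma}

\begin{proof}
Fix $\psi\in\Sigma$, and let $N$ be any number such that the conclusion of Lemma~\ref{lem:Sigma} holds for $\psi$ and all $n>N$. For $i\ge1$ and $k<3$, put
\[
\varepsilon_{i,k}=\forall\Big(\nu_{i-1,k}^\forall\wedge\exists s\to s\vee\bigvee_{l\ne k}\nu_{i-1,l}^\forall\Big).
\]
Let $\Delta$ consist of $\theta_e$, $\psi^\forall$, and all $\nu_{i,k}^\forall$ and $\varepsilon_{i,k}$ with $1\le i\le N$. Let $\Delta^+=\{\xi\in\Delta:x\vDash\xi^t\}$. The translation of $\bigwedge\Delta^+\to\bigvee(\Delta\setminus\Delta^+)$ fails at $x$, so this formula is not in $\LC$. Hence, there is a point $x'$ of a model on a member of $\mathcal C$ such that
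\[
x'\vDash\xi\iff x\vDash\xi^t\qquad\text{for each }\xi\in\Delta.
\]
In particular, $x'\nvDash\theta_e$. Since $e\notin B$, Lemma~\ref{lem:theta}(2) shows that the frame is some $\F_{e,n,i}$, that $x'$ lies over $d_0$, and that the induced valuation is standard, say with permutation $\kappa$.

\begin{claim}
$n>N$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $n\le N$, so that $i\le N$. Let $\kappa(k)=0$. By Lemma~\ref{lem:standard}(1), $x'\nvDash\nu_{i,k}^\forall$. Since the class over $b_{i,0}$ is a singleton, Lemma~\ref{lem:standard}(2) gives $x'\vDash\varepsilon_{i,k}$. Therefore, $x\vDash\varepsilon_{i,k}^t$, and some $y\in R[x]$ satisfies $(\nu_{i-1,k}^\forall)^t$ and refutes $(\nu_{i-1,l}^\forall)^t$ for both $l\ne k$. By Lemma~\ref{lem:base}, the same is true of each point of $E[y]$. The antecedent of $\varphi_e$ is true at $x$. So $\exists\Box s$ is true on $E[y]$, and some $z\in E[y]$ refutes $\Box s$. As $z\in Q[x]$, this contradicts $x\vDash\varepsilon_{i,k}^t$.
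\end{proof}

By the claim, $x'\vDash\psi^\forall$, and so $x\vDash(\psi^\forall)^t$. Also, $h(e)\ge n>N$. Since $N$ can be taken arbitrarily large, $h(e)=\infty$.
\end{proof}

\begin{proposition}\label{prop:incomplete}
If $h(e)=\infty$, then $\varphi_e$ is valid in each $\ms$-frame for $\tau\LC$, but $\varphi_e\notin\sigma\LC$.
\end{proposition}

\begin{proof}
Suppose that $(Y,R,E)\vDash\tau\LC$ and that $\varphi_e$ fails at $x$ under some valuation. By Lemmas~\ref{lem:key} and~\ref{lem:base}, $x$ satisfies $\Sigma$ and refutes $\pi$ in a model on $(Y,Q)$. So $(Y,Q)\nvDash\bb$ by Lemma~\ref{lem:colour}, and hence $(Y,R,E)\nvDash\bb^\forall$. This is impossible, since $\bb^\forall\in\LC$ by Lemma~\ref{lem:casari}.

Let $\M$ be the set of formulas of $\Lba$ that are valid in $\G_{e,n}$ for all but finitely many $n$. It is an extension of $\mgrz$, and $\varphi_e\notin\M$ by Lemma~\ref{lem:theta}(1). Since $h(e)=\infty$, each $\F_{e,n,i}$ is in $\mathcal C$. So Lemma~\ref{lem:delete} gives $\chi^t\in\M$ for each $\chi\in\LC$. Thus, $\sigma\LC\subseteq\M$.
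\end{proof}

\begin{proposition}\label{prop:separate}
Let $\M$ be a modal companion of $\LC$. Then $\varphi_e\in\M$ for $e\in A$, and $\varphi_e\notin\M$ for $e\in B$.
\end{proposition}

\begin{proof}
If $e\in A$, then $e\notin B$ and $h(e)<\infty$. By Lemma~\ref{lem:key}, $\varphi_e$ is true in all $\tau\LC$-models, and so $\varphi_e\in\tau\LC\subseteq\M$.

Let $e\in B$ and $n=h(e)$. List $K_n$ as $v_1,\dots,v_m$ so that each $\{v_1,\dots,v_i\}$ is an upset. Using new letters $r_i$, put $\delta_0=\bot$, $\delta_i=\forall r_i$ for $0<i<m$, $\delta_m=\neg\bot$, and
\[
\chi=\forall\Big(\exists s\wedge\bigwedge_{i<m}\big(\delta_{i+1}\to\exists(s\to\delta_i)\big)\Big).
\]
Extend the intended valuation on $\G_{e,n}$ so that $\delta_i$ is true exactly over $v_1,\dots,v_i$. Then $s\to\delta_i$ is true over $v_1,\dots,v_i$. It is also true at $(v_{i+1},1)$, since this point refutes $s$ and its proper $R$-successors satisfy $\delta_i$. So $\chi$ is true everywhere. As $\G_{e,n}\in\mathcal C$, Lemma~\ref{lem:theta}(1) gives $\chi\to\theta_e\notin\LC$.

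Because $\M$ is a modal companion of $\LC$, some point $x$ of an $\M$-model satisfies $\chi^t$ and refutes $\theta_e^t$. Let $y\in Q[x]$. Then $y\vDash\exists\Box s$. Choose $i<m$ such that $y\vDash\delta_{i+1}^t$ and $y\nvDash\delta_i^t$. Some $z\in E[y]$ satisfies $\Box(\Box s\to\delta_i^t)$. Since $\delta_i^t$ is false on all of $E[y]$, we get $z\nvDash\Box s$. Thus, $x$ satisfies the antecedent of $\varphi_e$, and so $\varphi_e\notin\M$.
\end{proof}

\begin{theorem}[Failure of the preservation theorem for $\mipc$]\label{thm:monadic}
There is a decidable extension $\L$ of $\mpipc$ with the fmp such that:
\begin{enumerate}
\item Each logic between $\tau\L$ and $\sigma\L$ is a Kripke incomplete modal companion of $\L$.
\item Each modal companion of $\L$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\L=\LC$, which is a decidable extension of $\mpipc$ with the fmp by Proposition~\ref{prop:decidable}.

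(1). Let $\tau\L\subseteq\M\subseteq\sigma\L$. Each member of $\mathcal C$ validates $\sigma\L$, so $\M$ is a modal companion of $\L$. Choose $e$ with $h(e)=\infty$. By Proposition~\ref{prop:incomplete}, $\varphi_e$ is valid in all frames for $\M$ but is not in $\M$.

(2). The map $e\mapsto\varphi_e$ is computable. If a companion $\M$ were decidable, then by Proposition~\ref{prop:separate}, $\{e:\varphi_e\in\M\}$ would be a decidable set containing $A$ and disjoint from $B$.
\end{proof}

\section{Conclusions}

We have shown that, in the presence of even one quantified variable, $\tau$ preserves neither Kripke completeness, nor the fmp, nor decidability. The common cause is that a modal quantifier can speak about the current $E$-class alone, while the intuitionistic universal quantifier also ranges over all later classes. A class that merely copies points found elsewhere can thus escape the intuitionistic language, although it is detected by the Barcan formula or by $\exists\neg\Box s$.

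Casari's formula removes the first of these discrepancies (Theorem~\ref{thm:barcan}) but not the second (Theorem~\ref{thm:monadic}). In particular, although it restores Esakia's theorem \cite{BC25b}, it does not restore the Blok--Esakia theorem.

\begin{corollary}
The map $\sigma$ from the extensions of $\mpipc$ to the extensions of $\mgrz+\cas^t$ is not onto.
\end{corollary}

\begin{proof}
The modal logic $\M$ of $\mathcal C$ is a Kripke complete companion of $\LC$ that contains $\sigma\LC$. If $\M=\sigma\L$, then $\L\subseteq\LC$, and hence $\M=\sigma\LC$. This contradicts Theorem~\ref{thm:monadic}(1).
\end{proof}

\begin{remark}
We end with three questions that our arguments leave open.
\begin{enumerate}
\item The logic $\iqc+\cd$ is finitely axiomatized, whereas $\LC$ is defined by its frames. Is there a finitely axiomatizable monadic counterexample?
\item Is $\tau\L$ Kripke complete for each Kripke complete predicate logic $\L$ that contains both $\cd$ and $\cas$?
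\item Our predicate countermodels are complete $\sfour$-algebras. If a predicate logic $\L$ containing $\cd$ is Kripke complete, is $\tau\L$ complete with respect to such algebras?
\end{enumerate}
\end{remark}

\begin{thebibliography}{BC25b}

\bibitem[BBI23]{BBI23} G.~Bezhanishvili, K.~Brantley, and J.~Ilin. Monadic intuitionistic and modal logics admitting provability interpretations. \emph{J. Symb. Log.}, 88:427--467, 2023.

\bibitem[BC24]{BC24} G.~Bezhanishvili and L.~Carai. Failure of Esakia's theorem in the monadic setting. arXiv:2409.05607, 2024.

\bibitem[BC25a]{BC25a} G.~Bezhanishvili and L.~Carai. Failure of the Blok--Esakia Theorem in the monadic setting. \emph{Ann. Pure Appl. Logic}, 176(4), 2025. arXiv:2405.09401.

\bibitem[BC25b]{BC25b} G.~Bezhanishvili and L.~Carai. Esakia's theorem for the amended monadic intuitionistic calculus. arXiv:2512.18111, 2025.

\bibitem[BCl22]{BCl22} N.~Bezhanishvili and A.~M. Cleani. Blok--Esakia theorems via stable canonical rules. arXiv:2206.08863, 2022.

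\bibitem[B\"uc60]{Buc60} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem[Cre95]{Cre95} M.~J. Cresswell. Incompleteness and the Barcan formula. \emph{J. Philos. Logic}, 24:379--403, 1995.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal logic}. Oxford University Press, 1997.

\bibitem[DL59]{DL59} M.~A.~E. Dummett and E.~J. Lemmon. Modal logics between S4 and S5. \emph{Z. Math. Logik Grundlagen Math.}, 5:250--264, 1959.

\bibitem[FF86]{FF86} R.~C. Flagg and H.~Friedman. Epistemic and intuitionistic formal systems. \emph{Ann. Pure Appl. Logic}, 32:53--60, 1986.

\bibitem[Fin74]{Fin74} K.~Fine. An incomplete logic containing S4. \emph{Theoria}, 40:23--29, 1974.

\bibitem[Ghi91]{Ghi91} S.~Ghilardi. Incompleteness results in Kripke semantics. \emph{J. Symb. Log.}, 56:517--538, 1991.

\bibitem[GJ74]{GJ74} D.~M. Gabbay and D.~H.~J. de~Jongh. A sequence of decidable finitely axiomatizable intermediate logics with the disjunction property. \emph{J. Symb. Log.}, 39:67--78, 1974.

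\bibitem[G\"or71]{Gor71} S.~G\"ornemann. A logic stronger than intuitionism. \emph{J. Symb. Log.}, 36:249--261, 1971.

\bibitem[GSS09]{GSS09} D.~M. Gabbay, V.~B. Shehtman, and D.~P. Skvortsov. \emph{Quantification in nonclassical logic. Vol.~1}. Elsevier, 2009.

\bibitem[Lia23]{Lia23} C.~Liao. \emph{Stable canonical rules for intuitionistic modal logics}. Master's thesis, University of Amsterdam, 2023.

\bibitem[Lit02]{Lit02} T.~Litak. A continuum of incomplete intermediate logics. \emph{Rep. Math. Logic}, 36:131--141, 2002. Corrected version: arXiv:1808.06284.

\bibitem[RS63]{RS63} H.~Rasiowa and R.~Sikorski. \emph{The mathematics of metamathematics}. PWN, Warsaw, 1963.

\bibitem[She77]{She77} V.~B. Shehtman. On incomplete propositional logics. \emph{Soviet Math. Dokl.}, 18:985--989, 1977.

\bibitem[Shi93]{Shi93} T.~Shimura. Kripke completeness of some intermediate predicate logics with the axiom of constant domain and a variant of canonical formulas. \emph{Studia Logica}, 52:23--40, 1993.

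\bibitem[Zak89]{Zak89} M.~Zakharyaschev. Modal companions of superintuitionistic logics: syntax, semantics, and preservation theorems. \emph{Mat. Sb.}, 180:1415--1427, 1989.

\end{thebibliography}

\end{document}
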